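\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,dx}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf Singular sets for subquadratic elliptic problems\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<2$. We determine which compact planar sets occur as the set of discontinuities of a bounded minimizer of $\int f(x,u,Du)\dx$ under standard continuity, convexity and $p$-growth assumptions. For maps with at least three components they are exactly the sets of Assouad dimension less than $2-p$, and the same holds for elliptic systems. Every Hausdorff dimension in $(0,2-p)$ occurs for a smooth integrand $f(u,Du)$, so the classical dimension bound is optimal. For two components we show that $x/|x|$ is a minimizer for a suitable smooth integrand. This answers a question of Beck.
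\end{abstract}

\section{Introduction}

This paper is concerned with the discontinuities of minimizers $u\in W^{1,p}(\Omega,\R^N)$ of variational integrals
\begin{equation}\label{functional}
\mathcal F[w]:=\int_\Omega f(x,w,Dw)\dx
\end{equation}
and of weak solutions to elliptic systems
\begin{equation}\label{system}
\diverg a(x,u,Du)=0\qquad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^2$ is a bounded domain, $1<p<2$, and minimality refers to the class $u+W^{1,p}_0(\Omega,\R^N)$. We work under the standard assumptions used in \cite{Bec13}. Let $0<\nu\le L$, $\alpha\in(0,1)$ and $\omega(t)=\min\{1,t^\alpha\}$. The integrand is $C^2$ in the gradient variable $z$, with $D_{zz}f$ jointly continuous, and
\begin{equation}\label{Af}
\left\{\begin{array}{l}
\nu|z|^p\le f(x,u,z)\le L(1+|z|)^p,\\[2pt]
\nu(1+|z|)^{p-2}|\lambda|^2\le D_{zz}f(x,u,z)(\lambda,\lambda)\le L(1+|z|)^{p-2}|\lambda|^2,\\[2pt]
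|D_zf(x,u,z)-D_zf(\bar x,\bar u,z)|\le L(1+|z|)^{p-1}\omega(|x-\bar x|+|u-\bar u|),\\[2pt]
|f(x,u,z)-f(x,\bar u,z)|\le L(1+|z|)^p\,\omega(|u-\bar u|).
\end{array}\right.
\end{equation}
The coefficients of the system are $C^1$ in $z$, and
\begin{equation}\label{Aa}
\left\{\begin{array}{l}
|a(x,u,z)|+(1+|z|)\,|D_za(x,u,z)|\le L(1+|z|)^{p-1},\\[2pt]
D_za(x,u,z)\lambda\cdot\lambda\ge\nu(1+|z|)^{p-2}|\lambda|^2,\\[2pt]
|a(x,u,z)-a(\bar x,\bar u,z)|\le L(1+|z|)^{p-1}\omega(|x-\bar x|+|u-\bar u|).
\end{array}\right.
\end{equation}
The singular set $\Sing(u)$ is the complement in $\Omega$ of the largest open set on which $u$ is continuous.

Let us recall what is known. The gradient is locally H\"older continuous outside $\Sing(u)$. The singular set is empty if $N=1$, if $f$ or $a$ does not depend on $u$, or if $p$ is close to $2$ in terms of the structure constants; see \cite{Bec13}. In general, the low dimensional theory going back to Campanato \cite{Cam82,KM06,Bec09,Bec11} bounds the Hausdorff dimension:
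\begin{equation}\label{Hausdorff}
\dim_{\mathcal H}\Sing(u)<2-p .
\end{equation}
In the opposite direction, Beck \cite{Bec13} adapted a construction of Giusti and Miranda \cite{GM68} and proved that for each $p\in(1,2)$ the map $x/|x|$ solves a system $\diverg a(u,Du)=0$ satisfying \eqref{Aa}. This gives one singular point. She left open whether a minimizer can be discontinuous at all under \eqref{Af}. We are not aware of an answer to this question, or of any example in these classes with a singular set of positive dimension.

Our main result describes all compact singular sets of bounded minimizers and solutions for $N\ge3$. The \emph{Assouad dimension} $\dim_AK$ is the infimum of the exponents $\gamma\ge0$ for which there is a constant $C$ such that, for $0<r\le R$, no disc of radius $R$ contains more than $C(R/r)^\gamma$ points of $K$ with mutual distances at least $r$. We write $B$ for the open unit disc.

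\begin{theorem}\label{main}
Let $p\in(1,2)$, $N\ge3$, and let $K\subset B$ be compact and nonempty. The following are equivalent:
\begin{itemize}
\item[(i)] $\dim_AK<2-p$;
\item[(ii)] $K=\Sing(u)$ for a bounded minimizer $u\in W^{1,p}(B,\R^N)$ of a functional \eqref{functional} satisfying \eqref{Af};
\item[(iii)] $K=\Sing(u)$ for a bounded weak solution $u\in W^{1,p}(B,\R^N)$ of a system \eqref{system} satisfying \eqref{Aa}.
\end{itemize}
If {\rm(i)} holds, a single map $u$, smooth outside $K$, serves for both {\rm(ii)} and {\rm(iii)}. Moreover, $f$ and $a$ can be chosen independent of $x$, smooth in $z$, and such that \eqref{Af} and \eqref{Aa} hold for every $\alpha\in(0,1)$, with $L$ depending on $\alpha$.
\end{theorem}

For the usual Cantor sets the data can also be made smooth in $u$. In particular, \eqref{Hausdorff} cannot be improved independently of the structure constants.

\begin{theorem}\label{smooth}
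Let $p\in(1,2)$ and $0<d<2-p$. There exist a $C^\infty$ integrand $f(u,z)$ satisfying \eqref{Af}, $C^\infty$ coefficients $a(u,z)$ satisfying \eqref{Aa}, and a bounded map $u\in W^{1,p}(B,\R^3)$ with the following properties: $u$ is the unique minimizer of \eqref{functional} for its boundary values, $u$ is a weak solution of \eqref{system}, and $\Sing(u)$ is a Cantor set of Hausdorff dimension $d$.
\end{theorem}

A separate and much shorter argument answers Beck's question for the least possible number of components, with the map used in her example.

\begin{theorem}\label{two}
For every $p\in(1,2)$ there is a $C^\infty$ integrand $f(u,z)$ satisfying \eqref{Af} with $N=2$ such that $u(x)=x/|x|$ minimizes \eqref{functional} on $B$.
\end{theorem}

Large sets of discontinuities have been constructed outside the classes above: for linear systems with measurable coefficients in higher dimensions \cite{JMS89}, for integrands with non-standard growth \cite{FMM04,BDS23}, and for a planar system with critical right-hand side \cite{Pet24}. In the first two cases the set is built into the dependence on $x$, which \eqref{Af} and \eqref{Aa} make negligible at small scales. In the third case the solutions are not minimizers. We also mention the Lipschitz, non-$C^1$ minimizer of a planar polyconvex functional found by Guerra and Tione \cite{GT26}. As there, a rigid differential inclusion plays a role in our argument.

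The idea of the construction is as follows. We cut the complement of $K$ into discs with holes, of finitely many shapes up to translation and dilation. These pieces are mapped onto a compact branched surface in $\R^3$ in such a way that the direction of $Du$ is a function of $u$, that is, $Du=|Du|P(u)$. The integrand heavily penalizes deviations from this relation. The main difficulty is to prove minimality, since the functional is not convex. We use an expression which is a divergence up to quadratic errors, and localize it at scales determined by the competitor.

Section~\ref{sec-reg} proves the necessity of (i), Section~\ref{sec-min} the criterion for minimality, and Section~\ref{sec-ex} contains the examples. As for notation, $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $tB_r(x)=B_{tr}(x)$. Matrices carry the Euclidean norm and scalar product. A \emph{homothety} with ratio $t>0$ is a map $x\mapsto tx+b$ of $\R^2$. For a function $G(w,z)$ and a map $v$ we abbreviate $G_v:=G(v,Dv)$. The positive constants $c,C$ may change from line to line.

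\section{Consequences of some regularity results}\label{sec-reg}

Let $u$ be a minimizer under \eqref{Af} or a weak solution under \eqref{Aa}. We need two known estimates, whose constants and exponents depend only on $N,p,\nu,L,\alpha$. The first combines Caccioppoli's inequality with Gehring's lemma, see \cite[Chapter 6]{Giu03}: there is $q\in(p,2)$ such that
\begin{equation}\label{gehring}
\Big(R^{-2}\int_{B_R(x)}|Du|^q\Big)^{p/q}\le CR^{-2}\int_{B_{4R}(x)}\Big(1+\frac{|u|^p}{R^p}\Big)
\qquad\text{if }B_{4R}(x)\subset\Omega,\ R\le1 .
\end{equation}
The second is the comparison with the frozen problem on which the low dimensional theory rests; see \cite{Cam82,Bec09} for systems and \cite{KM06,Bec11} for minimizers. For some $\kappa>0$, all $\varrho\le r\le1$ and $B_r(x)\subset\Omega$,
\[
\int_{B_\varrho(x)}(1+|Du|^p)\le C\Big[\Big(\frac\varrho r\Big)^2+\Big(r^{p-2}\int_{B_r(x)}(1+|Du|^p)\Big)^\kappa\Big]\int_{B_r(x)}(1+|Du|^p).
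\]
By the usual iteration and Morrey's lemma, $u$ is continuous near $x$ as soon as the second term in the bracket is small. Hence there is $R_0>0$ such that
\begin{equation}\label{density}
\int_{B_r(x)}|Du|^p\ge c\,r^{2-p}\qquad\text{if }x\in\Sing(u),\ r\le R_0,\ B_r(x)\subset\Omega .
\end{equation}

\begin{proposition}\label{necessity}
If $u$ is bounded, every compact set $K\subset\Sing(u)$ satisfies $\dim_AK\le2-q<2-p$.
\end{proposition}

\begin{proof}
Let $x\in K$ and $r\le R$, where by compactness it suffices to consider small $R$. Suppose that $K\cap B_R(x)$ contains $k$ points with mutual distances at least $r$. The discs of radius $r/2$ about them are disjoint. By \eqref{density}, H\"older's inequality and \eqref{gehring},
\[
c\,k\,r^{2-q}\le\int_{B_{2R}(x)}|Du|^q\le CR^{2-q}.\qedhere
\]
\end{proof}

Thus (ii) and (iii) in Theorem~\ref{main} each imply (i).

\section{A criterion for minimality}\label{sec-min}

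Given $t_0>0$, convolve the absolute value on $\R$ with an even mollifier which is positive exactly on $(-t_0,t_0)$, and denote the value of the result at $|z|$ by $\langle z\rangle$. Then $\langle z\rangle$ is smooth, convex and at least $|z|$. It equals $|z|$ for $|z|\ge t_0$, and its Hessian is positive definite for $|z|<t_0$. We use the integrands
\begin{equation}\label{fbeta}
f_\beta(w,z):=\big(\langle z\rangle-\beta(w)\cdot z\big)^p,\qquad \beta\colon\R^N\to\R^{N\times2},\quad\sup|\beta|<1 .
\end{equation}
The function $\mathcal N=\langle z\rangle-\beta\cdot z$ is comparable to $1+|z|$, and
\[
D_{zz}f_\beta=p\,\mathcal N^{p-1}D^2\langle z\rangle+p(p-1)\mathcal N^{p-2}D_z\mathcal N\otimes D_z\mathcal N .
\]
This is positive definite: for $|z|\ge t_0$ the kernel of the first term is $\R z$, and $D_z\mathcal N\cdot z=\mathcal N>0$. Moreover $f_\beta$ is $p$-homogeneous for $|z|\ge t_0$. By compactness, if $\beta\in C^{0,\alpha}$ then $f_\beta$ satisfies \eqref{Af} and $a=D_zf_\beta$ satisfies \eqref{Aa}.

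\begin{definition}
A \emph{chart} $(\phi,V)$ consists of a smooth map $\phi$ from an open subset of $\R^N$ to $\R^2$, and a smooth planar vector field $V$ with $\diverg V>0$ on an open set containing the range of $\phi$. Two charts are \emph{compatible} if for each point $w$ in both domains there is a homothety $h$, with ratio $t$, such that
\begin{equation}\label{compatible}
\phi'=h\circ\phi\ \text{ near }w,\qquad V=t^{p-1}V'\circ h\ \text{ near }\phi(w).
\end{equation}
A \emph{structure} is a family of compatible charts together with a continuous map $P\colon\R^N\to\R^{N\times2}$, $|P|\le1$, whose support is compact and covered by the charts, and such that in each chart
\begin{equation}\label{mu}
D\phi(w)P(w)=\mu(w)I\quad\text{with }\mu(w)>0\qquad\text{wherever }P(w)\ne0 .
\end{equation}
We put $\Sigma:=\{|P|=1\}$. A map $v$ of class $W^{1,p}$ is \emph{aligned} if $Dv=|Dv|P(v)$ almost everywhere.
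\end{definition}

An aligned map takes values in $\Sigma$ almost everywhere on $\{Dv\neq0\}$. We call a compact set $K$ \emph{negligible} if there are Lipschitz functions $0\le\chi_k\le1$, equal to $1$ near $K$, with $\chi_k\to0$ in $W^{1,p}(\R^2)$. If $Z\in L^{p/(p-1)}$, $g\in L^1$ and $\diverg Z=g$ outside such a set, then the equation holds across it, as one sees by multiplying test functions by $1-\chi_k$.

\begin{proposition}\label{criterion}
Fix a structure, discs $\Omega\Subset\Omega'$ and a negligible compact set $K\subset\Omega$. Let $u\in W^{1,p}(\Omega',\R^N)$ be aligned, nonconstant, and smooth outside $K$. Then there are $t_0>0$ and compactly supported $\beta,\tilde\beta$ as in \eqref{fbeta} such that $u$ minimizes $\int_\Omega f_\beta(w,Dw)\dx$ and is a weak solution of $\diverg D_zf_{\tilde\beta}(u,Du)=0$. If $P$ is of class $C^{0,\alpha}$ or $C^\infty$, so are $\beta$ and $\tilde\beta$.
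\end{proposition}

The rest of this section proves the proposition. We measure the failure of alignment by
\[
\Delta(w,z):=|z|-P(w)\cdot z,\qquad\delta(w,z):=|z|^{p-1}\Delta(w,z).
\]
These functions are nonnegative and vanish exactly when $z=|z|P(w)$. They satisfy
\begin{equation}\label{Delta}
\big|z-|z|P(w)\big|^2\le2|z|\Delta,\qquad\Delta^p\le2\delta .
\end{equation}

Write $\xi\in\R^{2\times2}$ as $\xi=\tau I+E$ with $\tr E=0$. In a chart put $e:=\diverg V/(2-p)$ and
\[
l(y,\xi):=e^{1/p}\Big(\tau+\frac{\tr(DV\,E)}{p\,e}\Big),\qquad
Y(y,\xi):=\frac{\tau^{p-1}V-(p-1)\tau^{p-2}EV}{2-p},
\]
where $e,V,DV$ are evaluated at $y$, and $Y$ is defined for $\tau>0$. Let $\Phi$ be a smooth planar map with $D\Phi=\tau I+E$ and $\tau>0$. Since $\sum_i\partial_iE_{ik}=\partial_k\tau$, we have
\[
\diverg\big(EV(\Phi)\big)=\nabla\tau\cdot V+\tau\tr(DV\,E)+\tr(DV\,E^2).
\]
The terms containing $\nabla\tau\cdot V$ therefore cancel in $\diverg Y(\Phi,D\Phi)$, and we obtain
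\begin{align}
\diverg Y(\Phi,D\Phi)&=\tau^pe+\tau^{p-1}\tr(DV\,E)+(p-1)\tau^{p-3}\nabla\tau\cdot EV-\tfrac{p-1}{2-p}\,\tau^{p-2}\tr(DV\,E^2)\nonumber\\
&=l(\Phi,D\Phi)^p+O\big(|E|^2+|E||\nabla\tau|\big)\qquad\text{for small }E.\label{identity}
\end{align}

By \eqref{compatible}, the values of $l$ and $Y$ at $(y,\xi)=(\phi(w),D\phi(w)z)$ do not depend on the chart. So we may choose $\ell\in C_c^\infty(\R^N,\R^{N\times2})$ with $\ell(w)\cdot z=l(\phi(w),D\phi(w)z)$ for $w\in\supp P$, and define
\[
F(w,z):=(\ell(w)\cdot z)_+^p,\qquad
X(w,z):=\begin{cases}Y(\phi(w),D\phi(w)z)&\text{if }w\in\supp P\text{ and }|E|<\tau,\\0&\text{otherwise.}\end{cases}
\]
Here $\tau$ and $E$ refer to $D\phi(w)z$. The functions $F$ and $X$ are positively homogeneous in $z$ of degrees $p$ and $p-1$, and $|X|\le C|z|^{p-1}$. Since $\ell\cdot P>0$ on $\Sigma$, compactness gives $M_1$ and $c_0>0$ with
\begin{equation}\label{coercive}
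\ell(w)\cdot z+M_1\Delta(w,z)\ge c_0|z|\qquad\text{for all }w,z .
\end{equation}
Together with \eqref{Delta} this yields, for some $c_1\in(0,1]$,
\begin{equation}\label{coercive2}
F+\delta\ge c_1|z|^p .
\end{equation}

Finally, fix finitely many charts, a compact subset of $\{P\ne0\}$ in the domain of each, and $r_*>0$ such that every ball $\overline B_{2r_*}(a)$ with $a\in\Sigma$ lies in one of these compact sets. When working in such a ball we extend $\phi$ from it to a smooth Lipschitz map on $\R^N$. For $w$ in the ball, \eqref{mu} and \eqref{Delta} give
\begin{equation}\label{chartbounds}
|E|^2\le C|z|\Delta,\qquad|z|\le C\big(|D\phi(w)z|+\Delta\big).
\end{equation}

We first show that aligned maps are rigid, although they need not be continuous. Note that $\ell(v)\cdot Dv$ is comparable to $|Dv|$ when $v$ is aligned.

\begin{lemma}\label{rigidity}
Let $v$ be aligned and nonconstant on a disc. Then $Dv\ne0$ almost everywhere, and $\rho:=1/(\ell(v)\cdot Dv)$ has a Lipschitz representative, with Lipschitz constant depending only on $p$ and the structure.
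\end{lemma}

\begin{proof}
Put $\rho=\infty$ where $Dv=0$, and work in a square $J\times J'$ compactly contained in the disc. For almost every $t\in J'$ the segment $S=J\times\{t\}$ has the following properties: $v$ is absolutely continuous on $S$ with derivative $\partial_1v$; almost every point of $S$ is a Lebesgue point of $(v,Dv)$ at which $Dv=|Dv|P(v)$; and $t$ is a Lebesgue point of the $L^1(J)$-valued function $s\mapsto(v,Dv)(\cdot,s)$. Let $Q_r(x)$ be the square with centre $x$ and side $2r$. The last property and the embedding $W^{1,1}(J)\subset C(\overline J)$ give
\begin{equation}\label{squares}
r^{-2}\int_{Q_r(x)}|v-v(x)|+r^{-1}\int_{Q_r(x)}|Dv|\to0\quad\text{as }r\to0,\ \text{ locally uniformly in }x\in S .
\end{equation}

Let $x_0\in S$ and $a=v(x_0)$. If $a\notin\Sigma$, then $\rho=\infty$ almost everywhere on $S$ near $x_0$. Otherwise take the chart for $B_{2r_*}(a)$, put $\Phi=\phi\circ v$ and $\tau=\frac12\diverg\Phi$, and let $S'\Subset S$ be an interval about $x_0$ on which $|v-a|<r_*$. On a segment, the supremum of $|v-v(x)|$ is at most its mean value plus the integral of $|Dv|$. Hence \eqref{squares} shows that for all $x\in S'$ and all small $r$, the map $v$ stays in $B_{2r_*}(a)$ along $99\%$ of the vertical and $99\%$ of the horizontal segments crossing $Q_r(x)$. Let $A_1$ and $A_2$ be the corresponding sets of abscissae and ordinates.

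On these segments $D\Phi=\tau I$ almost everywhere. Thus $\Phi_1$ is independent of $x_2$ for $x_1\in A_1$. Absolutely continuous functions which agree on a set have the same derivative almost everywhere on it, so $\tau=\partial_1\Phi_1$ is independent of $x_2$ on $A_1\times A_2$. Likewise $\tau=\partial_2\Phi_2$ is independent of $x_1$ there. Consequently $\tau$ equals a constant on at least $98\%$ of $Q_r(x)$. The constants for $Q_r(x)$ and $Q_{r/2}(x')$ must agree if $x,x'\in S'$ and $|x-x'|\le r/2$. Letting $r\to0$ dyadically at Lebesgue points, we conclude that $\tau$ is constant almost everywhere on $S'$.

If this constant is $0$, then $\rho=\infty$ on $S'$. If it is positive, then $\rho=\tau^{-1}e(\Phi)^{-1/p}$ on $S'$. The derivative of $\rho$ along $S'$ is then $(\partial_1e^{-1/p})(\Phi)$, which is bounded by a structural constant. Thus for each $k$ the function $\min\{\rho,k\}$ is uniformly Lipschitz along almost all horizontal lines, and by symmetry along almost all vertical lines. It is therefore Lipschitz in the disc, uniformly in $k$. Since $\rho\not\equiv\infty$, the claim follows as $k\to\infty$.
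\end{proof}

\begin{lemma}\label{compactness}
Let $w_m$ be maps on a disc $G$ with $Dw_m$ bounded in $L^p$, $\int_G\delta_{w_m}\to0$ and $\inf_m\int_G|Dw_m|>0$. Then a subsequence converges weakly in $W^{1,p}$ to a nonconstant aligned map $v$, and $\int_D|Dw_m|\to\int_D|Dv|$ uniformly over all discs $D\subset G$.
\end{lemma}

\begin{proof}
By \eqref{Delta}, $|Dw_m|-P(w_m)\cdot Dw_m\to0$ in $L^p$. If the mean values of $w_m$ were unbounded, then along a subsequence $P(w_m)\to0$ in measure, and hence $\int_G|Dw_m|\to0$. So we may assume that $w_m\to v$ weakly in $W^{1,p}$ and almost everywhere. Then $|Dw_m|\rightharpoonup P(v)\cdot Dv$ in $L^p$. This limit is at least $|Dv|$ by lower semicontinuity, and at most $|Dv|$ since $|P|\le1$. Thus $\Delta_v=0$ and $|Dw_m|\rightharpoonup|Dv|$, so $v$ is aligned and nonconstant. The last assertion follows because the characteristic functions of discs form a precompact subset of $L^{p/(p-1)}(G)$.
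\end{proof}

The next lemma is the local form of the minimality inequality. Its proof uses a Korn inequality with mixed growth, in the spirit of \cite{CDM14}.

\begin{lemma}\label{local}
There are $\eps_0>0$ and $\theta\in\{\frac14,\frac18,\dots\}$, depending only on $p$ and the structure, with the following property. Let $\eps\in(0,\eps_0]$ and $\kappa,\Lambda,H>0$, and let $m$ be sufficiently large in terms of these numbers. If $w\in W^{1,p}(B_5,\R^N)$ satisfies
\[
\int_{B_1}|Dw|\le\eps\le\int_{B_2}|Dw|,\qquad\int_{B_5}\big(|Dw|^p+m\,\delta_w\big)\le H,
\]
then the following statements hold.
\begin{itemize}
\item[(a)] $\int_{B_\theta(x)}|Dw|\le\eps\theta$ for all $x\in B_4$.
\item[(b)] For all $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le200$,
\[
\int\big(\zeta F_w\one_{\{|Dw|\le1\}}+\nabla\zeta\cdot X_w\big)\ge-\kappa\int_{B_3}\big(m\,\delta_w+|Dw|^p\one_{\{|Dw|>\Lambda\}}\big).
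\]
\end{itemize}
\end{lemma}

\begin{proof}
We fix $\lambda\in(0,1]$ small in terms of $r_*$, and then $\eps_0$ small in terms of $\lambda$ and the structure, as required below. Suppose that there are counterexamples $w_m,\zeta_m$ for a sequence $m\to\infty$.

\emph{Step 1: The limit map.} By Lemma~\ref{compactness} we may assume $w_m\rightharpoonup v$, where $v$ is aligned and nonconstant and $\int_{B_1}|Dv|\le\eps$. The function $\rho$ of Lemma~\ref{rigidity} is at least $c/\eps$ at some point. For small $\eps_0$ it is then at least $c/(2\eps)$ on $B_5$. Thus $|Dv|\le C\eps$, and $v(B_5)\subset B_{r_*/2}(a)$ with $a=v(0)\in\Sigma$. For a small structural $\theta$ we get $\int_{B_\theta(x)}|Dv|\le\eps\theta/2$ for all $x\in B_4$, so (a) holds for large $m$.

Take the chart for $B_{2r_*}(a)$. The derivative of $h=\phi\circ v$ is a positive multiple of $I$ almost everywhere, so $h$ is a homothety. Put $\Phi_m=\phi\circ w_m$. Let $h_m$ be the map $x\mapsto tx+b$ for which $\psi_m:=\Phi_m-h_m$ and $\diverg\psi_m$ have mean zero on $B_3$. Then $h_m\to h$, so for large $m$ it is a homothety with $|Dh_m|\le C\eps$.

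We now drop the index $m$ from $w,\zeta,\Phi,\psi$. Fix $q\in(1,p)$, put $\Psi=(\psi,D\psi)$, and set
\begin{gather*}
T:=B_3\cap\{|w-a|\ge2r_*\},\qquad T':=T\cup\big(B_3\cap\{|Dw|>\lambda\}\big),\\
J_1:=\int_{B_3}\min\{|\Psi|^2,|\Psi|^q\},\qquad J_2:=\int_{T'}(1+|Dw|^q),\qquad U:=\int_{B_3\cap\{|Dw|>\Lambda\}}|Dw|^p .
\end{gather*}
Increasing $\Lambda$ strengthens (b), so we may take $\Lambda\ge1$ as large as we wish. No constant below depends on $m$, and only $C_\Lambda$ depends on $\Lambda$. The constants in Step~2 may depend on $v$.

\emph{Step 2: Linearization.} Let $G(x,y,\xi)=\zeta\,l(y,\xi)^p+\nabla\zeta\cdot Y(y,\xi)$. Integration by parts and \eqref{identity} show that for smooth $\varphi$
\[
\int G(x,h_m+t\varphi,Dh_m+tD\varphi)\dx=O(t^2)\qquad\text{as }t\to0 .
\]
Let $G_1(x)$ be the first order Taylor polynomial of $G(x,\cdot,\cdot)$ at $(h_m(x),Dh_m)$, evaluated at the increment $\Psi(x)$. By density of smooth maps, $\int G_1=0$.

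Where $x\notin T'$ and $|\Psi|$ is small, the integrand on the left of (b) equals $G(x,\Phi,D\Phi)$, and so it is at least $G_1-C|\Psi|^2$. Everywhere else it is at least $-C|Dw|^{p-1}$, while $|G_1|\le C(1+|\Psi|)$. Hence
\begin{equation}\label{taylor}
\int\big(\zeta F_w\one_{\{|Dw|\le1\}}+\nabla\zeta\cdot X_w\big)\ge-C(J_1+J_2).
\end{equation}

\emph{Step 3: Estimate of the errors.} Write $D\Phi=\tau I+E$. For test fields $\varphi$ we have $\int\tr(D\Phi\,D\varphi)=\int\diverg\Phi\diverg\varphi$, that is,
\[
\int_{B_3}\tau\diverg\varphi=\int_{B_3}\tr(E\,D\varphi).
\]
Bogovskii's operator on $B_3$ is a linear right inverse of the divergence on functions of mean zero, bounded from $L^s$ to $W_0^{1,s}$ for every $s\in(1,\infty)$ \cite[Section III.3]{Gal11}. By duality, $D\psi=(\tau-\bar\tau)I+E$ is the image of $E$ under a linear operator bounded on both $L^2$ and $L^q$. Here $\bar\tau$ is the mean of $\tau$ on $B_3$. Also $|\psi|\le C\,\mathcal I(|D\psi|)$, where $\mathcal Ig(x)=\int_{B_3}g(y)|x-y|^{-1}dy$ is bounded on the same spaces. We split $E$ according to whether $|Dw|\le\Lambda$. We have $|E|\le C|Dw|$ everywhere, and $|E|^2\le C|Dw|^{2-p}\delta_w$ outside $T$ by \eqref{chartbounds}. Therefore
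\[
J_1\le C\int_{B_3\cap\{|Dw|\le\Lambda\}}|E|^2+C\int_{B_3\cap\{|Dw|>\Lambda\}}|E|^q
\le C_\Lambda\Big(\int_{B_3}\delta_w+|T|\Big)+C\Lambda^{q-p}U .
\]

On $T'\setminus T$, \eqref{chartbounds} gives $\lambda<|Dw|\le C(|D\psi|+\Delta_w+\eps)$, and the last term can be absorbed if $\eps_0$ is small. So $1+|Dw|^q\le C\min\{|\Psi|^2,|\Psi|^q\}+C\delta_w$ on this set. Furthermore, $\int_T(1+|Dw|^q)\le2\Lambda^q|T|+\Lambda^{q-p}U$. Altogether,
\begin{equation}\label{errors}
J_1+J_2\le C_\Lambda\Big(\int_{B_3}\delta_w+|T|\Big)+C\Lambda^{q-p}U .
\end{equation}

For large $m$ the mean $\bar w$ of $w$ on $B_3$ lies in $B_{r_*}(a)$. On $T$ we then have
\[
r_*\le|w-\bar w|\le C\,\mathcal I(|Dw|)\le C\lambda+C\,\mathcal I\big(|Dw|\one_{\{|Dw|>\lambda\}}\big).
\]
We choose $\lambda$ so that $C\lambda\le r_*/2$. Since $\mathcal I$ maps $L^1$ to weak $L^2$, it follows that $|T|^{1/2}\le CJ_2$. On the other hand $|T|\to0$, because $w_m\to v$ in measure. Hence $|T|\le C|T|^{1/2}J_2=o(1)J_2$, and for fixed $\Lambda$ this term can be absorbed in \eqref{errors}. Taking first $\Lambda$ and then $m$ large, we obtain (b) from \eqref{taylor} and \eqref{errors}. This is a contradiction.
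\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
After shrinking $\Omega'$ we may assume that $Du$ is bounded on $\Omega'\setminus\Omega$. Lemma~\ref{rigidity} provides $t_0>0$ with $|Du|\ge t_0$. Outside $K$ the maps $\phi\circ u$ are locally homotheties. By \eqref{identity} and the negligibility of $K$,
\begin{equation}\label{conservation}
\diverg X_u=F_u\qquad\text{in }\Omega' .
\end{equation}
We claim that for some $m$
\begin{equation}\label{claim}
\int_\Omega(F_w+2m\,\delta_w)\ge\int_\Omega F_u\qquad\text{for all }w\in u+W_0^{1,p}(\Omega,\R^N).
\end{equation}

\emph{Step 1: Choice of constants.} Suppose not. By density, for each $m\in\mathbb N$ there is a Lipschitz map $w_m$ on $\Omega'$, equal to $u$ outside $\Omega$, which violates \eqref{claim}. By \eqref{coercive2},
\begin{equation}\label{total}
\int_{\Omega'}\big(|Dw_m|^p+m\,\delta_{w_m}\big)\le C .
\end{equation}
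Fix $r_0\le1$ with $B_{r_0}(x)\subset\Omega'$ for all $x\in\overline\Omega$. By Lemmas~\ref{compactness} and~\ref{rigidity}, a subsequence converges to an aligned map whose gradient is bounded away from zero. Hence there is $\eps\in(0,\eps_0]$ such that for all large $m$ in this subsequence
\begin{equation}\label{top}
\int_{B_r(x)}|Dw_m|>\eps r\qquad\text{for }x\in\overline\Omega,\ r_0/8\le r\le r_0 .
\end{equation}
Put $\Lambda=\max\{1/\theta,\sup_{\Omega'\setminus\Omega}|Du|\}$. Below we choose $\kappa$ small and $H$ large, independently of $m$. We then take $m$ so large that Lemma~\ref{local} applies with $\eps,\kappa,\Lambda,16H$, and write $w=w_m$.

\emph{Step 2: A partition of unity adapted to $w$.} For $x\in\overline\Omega$ and $r\in\{r_0,r_0/2,r_0/4,\dots\}$, call $B_r(x)$
\[
\text{\emph{light} if }\int_{B_r(x)}|Dw|\le\eps r,\qquad
\text{\emph{heavy} if }\int_{B_{r/2}(x)}\big(|Dw|^p+m\,\delta_w\big)\ge Hr^{2-p}.
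\]
Let $r(x)$ be the largest of these radii for which $B_r(x)$ is light or heavy. Since $w$ is Lipschitz, $r(x)$ exists and is bounded away from zero. For large $H$, \eqref{total} and \eqref{top} give $r(x)\le r_0/16$. By maximality, $r=r(x)$ satisfies
\begin{equation}\label{maximal}
\int_{B_{2r}(x)}|Dw|>\eps r,\qquad\int_{B_{8r}(x)}\big(|Dw|^p+m\,\delta_w\big)\le16Hr^{2-p}.
\end{equation}

Choose successively $x_k\in\overline\Omega\setminus\bigcup_{j<k}D_j$ with $r_k:=r(x_k)$ maximal, and put $D_k=B_{r_k}(x_k)$. The radii do not increase, and the discs $\frac12D_k$ are disjoint. So the process ends with a finite cover of $\overline\Omega$, and any point lies in at most $49$ of the discs $3D_k$ of a given radius. Take $\eta_k\in C_c^\infty(2D_k)$ with $0\le\eta_k\le1$, $\eta_k=1$ on $D_k$ and $|\nabla\eta_k|\le2/r_k$, and set
\[
\zeta_k:=\eta_k\prod_{j<k}(1-\eta_j),\qquad\zeta:=\sum_k\zeta_k=1-\prod_k(1-\eta_k).
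\]
Then $\zeta=1$ on $\Omega$, and a geometric series gives $|\nabla\zeta_k|\le200/r_k$. We test \eqref{conservation} with $\zeta$, use $w=u$ outside $\Omega$, and apply \eqref{coercive2}. This gives
\begin{equation}\label{split}
\int_\Omega(F_w+2m\,\delta_w-F_u)=\int\big(\zeta(F_w+2m\,\delta_w)+\nabla\zeta\cdot X_w\big)\ge\sum_kI_k+\int\mathcal R,
\end{equation}
where
\[
I_k:=\int\big(\zeta_kF_w\one_{\{|Dw|\le1/r_k\}}+\nabla\zeta_k\cdot X_w\big),\qquad
\mathcal R:=m\,\delta_w+c_1|Dw|^p\sum_k\zeta_k\one_{\{|Dw|>1/r_k\}} .
\]

\emph{Step 3: Light discs.} If $D_k$ is light, then by \eqref{maximal} Lemma~\ref{local} applies to $w(x_k+r_k\,\cdot\,)$. Part (a) shows that $r(x)\ge\theta r_k$ on $4D_k\cap\overline\Omega$. It follows that $r_j\ge\theta r_k$ whenever $3D_j$ meets $3D_k$, because either $r_j>r_k/3$ or $x_j\in4D_k$. In particular, the discs $3D_k$ with $D_k$ light have overlap bounded in terms of $\theta$.

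Almost every point of $3D_k$ with $|Dw|>\Lambda/r_k$ lies in $\Omega$, and there $|Dw|>1/r_j$ for all $j$ with $\zeta_j\ne0$. Thus $\mathcal R\ge c_1(m\,\delta_w+|Dw|^p\one_{\{|Dw|>\Lambda/r_k\}})$ on $3D_k$. Part (b) now gives $I_k\ge-\kappa c_1^{-1}\int_{3D_k}\mathcal R$. For small $\kappa$, the sum of these $I_k$ is at least $-\frac12\int\mathcal R$.

\emph{Step 4: Heavy discs.} Every remaining disc $D_k$ is heavy. H\"older's inequality and \eqref{maximal} give
\[
I_k\ge-\frac C{r_k}\int_{2D_k}|Dw|^{p-1}\ge-CH^{1-1/p}r_k^{2-p}.
\]
On $D_k$ we have $\sum_{j\le k}\zeta_j=1$, and $r_j\ge r_k$ for $j\le k$. Hence $\mathcal R\ge c_1(m\,\delta_w+|Dw|^p-r_k^{-p})$ there, and
\[
\int_{\frac12D_k}\mathcal R\ge c_1(H-1)r_k^{2-p}.
\]
The discs $\frac12D_k$ are disjoint. So for large $H$ the sum of these $I_k$ is also at least $-\frac12\int\mathcal R$. The right-hand side of \eqref{split} is then nonnegative, contrary to the choice of $w$. This proves \eqref{claim}.

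\emph{Step 5: The integrand.} For $M>M_1$ put $\beta=P-\ell/M$. By \eqref{coercive},
\[
M(|z|-\beta\cdot z)=\ell\cdot z+M\Delta\ge\max\big\{c_0|z|,\ (\ell\cdot z)_++(M-M_1)\Delta\big\}.
\]
Thus $|\beta|\le1-c_0/M$, and for large $M$
\begin{equation}\label{dominate}
M^pf_\beta\ge F+c_0^{p-1}(M-M_1)\delta\ge F+(2m+1)\delta .
\end{equation}
Since $u$ is aligned and $|Du|\ge t_0$, we have $M^pf_\beta(u,Du)=F_u$. By \eqref{claim}, $u$ is a minimizer.

\emph{Step 6: The system.} In a chart put $W=V_2(\phi)\nabla\phi_1-V_1(\phi)\nabla\phi_2$. Let $P_1,P_2$ be the columns of $P$, and on $\{P\ne0\}$ define
\[
A:=\mu^{p-2}\big(DW\,P_2,\,-DW\,P_1\big)\in\R^{N\times2}.
\]
By \eqref{compatible} this does not depend on the chart. The second derivatives of $\phi$ cancel in $A\cdot P$, and \eqref{mu} gives $A\cdot P=\mu^p(\diverg V)(\phi)>0$. Outside $K$ the ratio $\tau=\mu(u)|Du|$ of $\phi\circ u$ is locally constant. Therefore
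\[
|Du|^{p-1}A(u)=\tau^{p-2}\big(\partial_2[W(u)],\,-\partial_1[W(u)]\big)
\]
is divergence free outside $K$, and hence in $\Omega'$. Let $\tilde\ell$ be $(A\cdot P)^{1/p-1}A$, multiplied by a smooth cut-off which is supported in $\{P\ne0\}$ and equals $1$ on $\Sigma$. Put $\tilde\beta=P-\tilde\ell/M$. Since $\tilde\ell\cdot P>0$ on $\Sigma$, we have $\sup|\tilde\beta|<1$ for large $M$, as before. Finally,
\[
D_zf_{\tilde\beta}(u,Du)=pM^{-p}\big(\tilde\ell(u)\cdot Du\big)^{p-1}\tilde\ell(u)=pM^{-p}|Du|^{p-1}A(u).
\]
The regularity of $\beta$ and $\tilde\beta$ is clear from their definitions.
\end{proof}

\section{Examples for irregularity}\label{sec-ex}

We now construct aligned maps with prescribed singularities. A \emph{pattern} is a set $Q$ obtained from $\overline B$ by removing the interiors of $k\ge1$ disjoint closed discs $D_1,\dots,D_k\subset B$ whose radii satisfy $\sum_ir_i^{2-p}<1$. For a closed disc $D$, let $r_D$ be its radius and $h_D$ the homothety which maps $D$ onto $\overline B$.

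\begin{proposition}\label{tree}
Let $K\subset B$ be compact and nonempty with $\dim_AK<2-p$. There are finite families $\mathcal D_0=\{\overline B_2\},\mathcal D_1,\mathcal D_2,\dots$ of disjoint closed discs such that $K=\bigcap_k\bigcup\mathcal D_k$ and the following hold. Each disc of $\mathcal D_{k+1}$ lies in the interior of a disc of $\mathcal D_k$, of which it is called a child. Each disc $D$ has at least one child, and its children $D'$ satisfy $\sum r_{D'}^{2-p}\le\frac12r_D^{2-p}$. If $Q_D$ is $D$ minus the interiors of its children, then only finitely many different patterns $h_D(Q_D)$ occur.
\end{proposition}

\begin{proof}
Fix $\gamma$ with $\dim_AK<\gamma<2-p$, so that $\gamma<1$. For $r>0$ take a maximal $r$-separated subset of $K$ and the closed discs of radius $4r$ about its points. As long as two discs meet, replace them by a disc which contains both and whose radius is the sum of their radii. Each final disc has radius $4nr$ for some integer $n$ and contains at least $n$ of the points. Hence $n\le C(4n)^\gamma$, and $n$ is bounded independently of $r$.

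Move each centre to a nearest point of $r\mathbb Z^2$ and decrease the radius by $r$. Each new disc lies in the old one, so the new discs are disjoint. Their radii belong to $\{r,2r,\dots,C_*r\}$ with $C_*$ independent of $r$. If an old disc contains $\overline B_{3r}(x)$, the new one contains $\overline B_r(x)$. Thus each new disc meets $K$, and for each $x\in K$ the disc $\overline B_r(x)$ lies in one of them.

For $k\ge1$ let $\mathcal D_k$ be this family with $r=\lambda^k$, where $1/\lambda$ is a large integer. If $2C_*\lambda<1$, the families are nested as required. Choosing a point of $K$ in each child of $D\in\mathcal D_k$ gives a $\lambda^{k+1}$-separated set. So there are at most $C\lambda^{-\gamma}$ children, and $\sum(r_{D'}/r_D)^{2-p}\le C\lambda^{2-p-\gamma}\le\frac12$ for small $\lambda$. The restrictions on centres and radii leave only finitely many patterns.
\end{proof}

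Next we map the patterns onto a branched surface in $\R^3$; for this notion compare Williams \cite{Wil74}. A \emph{junction} is a smooth closed curve $\Gamma\subset\R^3$ together with smooth coordinates $(y,s)\in\R^2\times\R$ near $\Gamma$, in which $\Gamma=\{|y|=1,\ s=0\}$. We use the flat function $\vartheta(t)=\exp(-1/|t|)$, $\vartheta(0)=0$.

\begin{proposition}\label{surface}
Given patterns $Q_1,\dots,Q_n$, there are finitely many disjoint junctions $\Gamma_0,\Gamma_1,\dots$, smooth immersions $\iota_j\colon Q_j\to\R^3$, and finitely many disjoint \emph{marked} circles in each $Q_j$, with the following properties.
\begin{itemize}
\item[(a)] All boundary circles are marked and are mapped onto $\Gamma_0$. Every marked circle $\partial B_r(a)$ is mapped onto a junction. Near the circle, in the coordinates of that junction,
\[
\iota_j(x)=\big(y,\ b\,\vartheta(|y|-1)\big),\qquad y=(x-a)/r,
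\]
where $b\in\R$ is constant on each side of the circle.
\item[(b)] Off the marked circles the maps $\iota_j$ are injective, have disjoint images, and avoid the junctions.
\item[(c)] There is a smooth field $V_j$ on $Q_j$ with $\diverg V_j>0$ which equals $r^{-p}(x-a)$ near each marked circle $\partial B_r(a)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Tori and discs.} Write $w=(w',s)\in\R^2\times\R$ and $R=|w'|$. Let $\Gamma_0=\{R=1,\ s=0\}$, with coordinates $y=w'/R^2$ and $s$. In the half-plane $\{(R,s):R>0\}$ choose $n$ nested smooth Jordan curves which pass through $(1,0)$ and are otherwise disjoint and contained in $\{s>0\}$. Near $(1,0)$ let them be graphs $s=b_j\vartheta(1/R-1)$ with distinct $b_j>0$. Rotation about the $s$-axis gives tori $T_j$. Cut along $\Gamma_0$, the torus $T_j$ becomes an annulus. Its end in $\{|y|\le1\}$ will correspond to the outer boundary of $Q_j$, and its end in $\{|y|\ge1\}$ to the first hole.

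For each further hole $D_i$ of $Q_j$, take the disc $U_{ji}=\{s=-b_{ji}\,g(w'),\ R\le1\}$. Here the $b_{ji}>0$ are distinct, and $g$ is smooth, positive for $R<1$, and equal to $\vartheta(1/R-1)$ near $R=1$. All these surfaces meet only along $\Gamma_0$. Orient the tori by the outward normal and the discs by the downward normal. All normals then point downward at $\Gamma_0$, so $y$ is a positively oriented coordinate on every end.

\emph{Step 2: Tubes.} Join $T_j$ to $U_{ji}$ by a smooth arc avoiding $\Gamma_0$, as follows. It leaves $T_j$ outward and crosses the larger tori outward. It then descends through the discs above $U_{ji}$ and through $U_{ji}$ itself, turns, and ends on $U_{ji}$ from below. The arcs can be taken embedded, disjoint and transversal to the surfaces. Every crossing is in the direction of the normal, and both ends are attached on the side to which the normal points.

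Remove small discs at the endpoints and insert thin tubes around the arcs. The orientations extend over the tubes by their outward normals. For each $j$ we obtain an oriented immersed surface $S_j$. It is the connected sum of an annulus and one disc for each further hole, so it is diffeomorphic to $Q_j$.

At each crossing choose positively oriented coordinates $(y,s)$ in which the crossed surface is $\{s=0\}$, its positive side is $\{s>0\}$, and the arc is the $s$-axis. Shape the tube there as a surface of revolution which narrows as it rises. After scaling the coordinates, we may arrange that it passes through $\{s=0\}$ as the graph
\[
s=-\sgn(|y|-1)\,\vartheta(|y|-1)\qquad\text{near }|y|=1 .
\]
The curve $\{|y|=1,\ s=0\}$ is a further junction. Along it the outward normal of the tube points upward, so $y$ is positively oriented on both surfaces. On the crossed surface the side $\{|y|<1\}$ is a small disc. On the tube it is the side leading to $U_{ji}$.

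\emph{Step 3: Parametrization.} The preimages of the junctions in $S_j$ are its boundary curves, some meridians of the tubes, and the boundaries of some disjoint small discs. We reproduce this configuration by marked circles in $Q_j$. The meridians of the tube leading to $U_{ji}$ correspond to circles concentric with and close to $\partial D_i$. The small discs correspond to tiny discs in the appropriate complementary regions.

The marked circles cut $Q_j$ into cells. Each cell is a disc, of radius $r$ say, with holes of radii $r_i$, possibly none. We choose the concentric circles close enough to the holes, and then the tiny discs small enough, that every cell satisfies
\begin{equation}\label{flux}
\textstyle\sum_ir_i^{2-p}<r^{2-p}.
\end{equation}
A cell and the corresponding part of $S_j$ are connected oriented surfaces of genus zero with the same number of boundary curves. The rule $y=(x-a)/r$ prescribes orientation preserving diffeomorphisms between collars of corresponding boundary curves. After shrinking the collars, these extend to a diffeomorphism of the whole cell. This follows from the classification of surfaces, the uniqueness of collars, and the fact that orientation preserving diffeomorphisms of a circle are isotopic. The resulting maps $\iota_j$ satisfy (a) and (b).

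\emph{Step 4: The vector fields.} On a cell take any smooth field $V^0$ with the behaviour prescribed in (c) near the boundary. Its divergence is positive near the boundary and has integral $2\pi(r^{2-p}-\sum r_i^{2-p})$, which is positive by \eqref{flux}. Choose a smooth positive function $g_0$ with the same integral and equal to $\diverg V^0$ near the boundary. The interior of the cell is connected, so $g_0-\diverg V^0=\diverg V^1$ for a smooth field $V^1$ compactly supported in it \cite[Section III.3]{Gal11}. Put $V_j=V^0+V^1$ on this cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{necessity} it remains to assume (i) and construct $u$. We apply Proposition~\ref{surface} to the patterns from Proposition~\ref{tree}.

\emph{Step 1: The map.} If $h_D(Q_D)=Q_j$, define $u:=\iota_j\circ h_D$ on $Q_D$. By (a) and the flatness of $\vartheta$, this is a bounded smooth map $B_2\setminus K\to\R^3$. We have $|Du|\le C/r_D$ on $Q_D$, and $\sum_{D\in\mathcal D_k}r_D^{2-p}\le C2^{-k}$. Hence $Du\in L^p(B_2\setminus K)$. The functions
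\[
\chi_k:=\max_{D\in\mathcal D_k}\big(1-\dist(\cdot,D)/r_D\big)_+
\]
equal $1$ near $K$ and satisfy $\|\chi_k\|_{W^{1,p}}^p\le C2^{-k}$. So $K$ is negligible, and $u=\lim(1-\chi_k)u$ belongs to $W^{1,p}(B_2,\R^3)$. Every neighbourhood of a point of $K$ contains a circle $\partial D$, near which $u$ is smooth and which $u$ maps onto $\Gamma_0$. Therefore $\Sing(u)=K$.

\emph{Step 2: The charts.} Let $\Sigma_0=\bigcup_j\iota_j(Q_j)$. For each junction $\Gamma$ take the box $O_\Gamma=\{||y|-1|<\eta,\ |s|<\eta\}$. Here $\eta$ is so small that the boxes of twice this size are disjoint, and meet $\Sigma_0$ only where the formulas in (a) and (c) hold. On $O_\Gamma$ we use the chart $\phi=y$, $V(y)=y$.

Away from the junctions, $\Sigma_0$ is an embedded oriented surface. Choose a relatively compact open part $\Sigma_1$ of this surface which contains $\Sigma_0\setminus\bigcup O_\Gamma$. Choose also a smooth vector field transversal to $\Sigma_0$ which equals $\pm\partial_s$ in the doubled boxes. Flowing $\Sigma_1$ for a short time in both directions gives an open set $O_1$ with $O_1\cap\Sigma_0=\Sigma_1$. On $O_1$ let $\phi$ be constant along flow lines with $\phi\circ\iota_j=\mathrm{id}$, and use $V_j$ on the part over $Q_j$. On an overlap with $O_\Gamma$ the transition map is locally $x\mapsto(x-a)/r$. So \eqref{compatible} follows from (c).

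\emph{Step 3: The field $P$.} On $O_1$, in the coordinates given by $\phi$ and the flow time, let $P_{O_1}$ be the linear map $\xi\mapsto(\xi,0)$, $\xi\in\R^2$. On $O_\Gamma$ put $t=|y|-1$ and, in the coordinates $(y,s)$,
\[
P_{O_\Gamma}\xi:=\Big(\xi,\ k(t,s)\,\frac{y\cdot\xi}{|y|}\Big),\qquad k(t,s):=\frac{\sgn t}{t^2}\,s\,\chi\Big(\frac s{\vartheta(t)}\Big),\quad k(0,s):=0 .
\]
Here $\chi\in C_c^\infty(\R)$ equals $1$ at all the constants $b$ in (a). Then $k(t,b\vartheta(t))=b\vartheta'(t)$. So for each of these sets $O$, the matrix $Du$ is a positive multiple of $P_O(u)$ wherever $u\in O$.

We have $|k|\le Ct^{-2}\vartheta(t)$, $|\partial_tk|\le Ct^{-4}\vartheta(t)$ and $|\partial_sk|\le Ct^{-2}$. Thus $k$ is uniformly Lipschitz in $t$, and for every $\alpha\in(0,1)$
\[
|k(t,s)-k(t,s')|\le Ct^{-2}\min\{\vartheta(t),|s-s'|\}\le Ct^{-2}\vartheta(t)^{1-\alpha}|s-s'|^\alpha\le C_\alpha|s-s'|^\alpha .
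\]
Combine the fields $P_O$ by a smooth partition of unity into a field $\tilde P$ near $\Sigma_0$. In each chart $D\phi\,\tilde P$ is a positive multiple of $I$. Let $P$ be $\tilde P/|\tilde P|$, multiplied by a smooth cut-off with values in $[0,1]$ which equals $1$ on $\Sigma_0$. We obtain a structure for which $u$ is aligned, and $P\in C^{0,\alpha}$ for all $\alpha<1$.

If $N>3$, add zero components to $u$ and $P$, let the charts ignore the new variables, and cut off $P$ in these variables. Proposition~\ref{criterion} with $\Omega=B$ and $\Omega'=B_2$ now gives (ii) and (iii).
\end{proof}

The H\"older modulus in this proof comes from the sheets which meet at a junction. For a self-similar set we can keep the sheets apart, by recording the ancestry of each disc in the transversal coordinate. This device is familiar from solenoids and from Hirsch's foliation \cite{Hir75}.

\begin{proof}[Proof of Theorem~\ref{smooth}]
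Put $\lambda=2^{-1/d}$. Then $\lambda<\frac12$ and $2\lambda^{2-p}<1$, so the holes $D_\pm=\overline B_\lambda((\pm\frac12,0))$ define a pattern $Q$. Iterate this pattern, starting from a disc $\overline B_{R_1}$ with $R_1>1$ so close to $1$ that its children lie in $B$. This gives a self-similar Cantor set $K\subset B$ of dimension $d$.

In the proof of Proposition~\ref{surface} there are now one torus and one disc. Let the arc pass around the outside of $\Gamma_0$ and reach the disc from below, so that there are no crossings. Steps 3 and 4 of that proof give a parametrization by $Q$ and a field $V$ on $Q$. Near $\Gamma_0$ we move the three ends vertically and make them horizontal. For a small $\eta>0$, the end belonging to $\partial B$ is placed at height $0$, the other end of the torus (belonging to $D_+$) at height $\eta/2$, and the end of the disc (belonging to $D_-$) at height $-\eta/2$.

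The surface is now embedded, and its normal points downward at all three ends. A tubular neighbourhood therefore gives a smooth immersion $\Theta\colon Q\times(-1,1)\to\R^3$ such that, in the coordinates $(y,s)$ of $\Gamma_0$,
\[
\Theta(x,\sigma)=(x,\eta\sigma)\ \text{ near }\partial B,\qquad
\Theta(x,\sigma)=\big(h_{D_\pm}(x),\ \eta(\pm\tfrac12+\tfrac\sigma4)\big)\ \text{ near }\partial D_\pm .
\]
It is injective except for the identifications on $\{|y|=1\}$ given by these formulas.

Let $\sigma_D=\frac23$ for the initial disc, and assign the values $\pm\frac12+\sigma_D/4$ to the two children $h_D^{-1}(D_\pm)$ of $D$. Then $\frac13\le|\sigma_D|\le\frac23$ for all $D$. Define
\[
u(x):=\Theta\big(h_D(x),\sigma_D\big)\qquad\text{for }x\in Q_D .
\]
This map is smooth outside $K$. As in the preceding proof, $u\in W^{1,p}$, $K$ is negligible, and $\Sing(u)=K$.

On $\Theta(\operatorname{int}Q\times(-1,1))$ use the chart $\phi(\Theta(x,\sigma))=x$ with the field $V$. Near $\{|y|=1,\ \frac14<|s|/\eta<\frac34\}$ use $\phi=y$ with the field $y$. These charts are compatible and cover the closure of the range of $u$. The field which equals $D_x\Theta/|D_x\Theta|$ at the point $\Theta(x,\sigma)$ is well defined and smooth on their union. Cutting it off gives a structure with $P\in C^\infty$ for which $u$ is aligned. Proposition~\ref{criterion} provides $f$ and $a$.

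If $w$ is another minimizer, extended by $u$ outside $B$, then \eqref{claim} and \eqref{dominate} show that $w$ is aligned. By the proof of Lemma~\ref{rigidity}, along almost every horizontal line both $u$ and $w$ locally solve $\partial_1v=\tau P_1(v)/\mu(v)$ with constant $\tau$, where $P_1$ is the first column of $P$. This ordinary differential equation has smooth coefficients. Since the two maps agree outside $B$, they agree along the whole line. Hence $w=u$.
\end{proof}

The last proof combines the averaged projections of Hardt and Lin \cite{HL87} with the minimality of $x/|x|$ among circle-valued maps, see Hardt, Lin and Wang \cite{HLW98}. For completeness we include the known argument for the latter by growing and merging discs; compare also \cite{San98,Jer99}.

\begin{proof}[Proof of Theorem~\ref{two}]
\emph{Step 1: Circle-valued maps.} Let $v\colon\R^2\to S^1$ be smooth outside a finite subset of $B$ and equal to $u$ outside $B$. We claim that $\int_B|Dv|^p\ge\int_B|Du|^p$.

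Put $\Lambda(r)=2\pi r^{2-p}/(2-p)$, which is subadditive. On a circle of radius $r$ on which $v$ has nonzero degree, the integral of $|Dv|^p$ is at least $\Lambda'(r)$. Start with the singular points, regarded as discs of radius zero. Their degrees add up to $1$, so one of them has nonzero degree. Enlarge that disc concentrically until it touches another. Then merge discs as in Proposition~\ref{tree} until they are disjoint, and repeat. At every stage each disc $D$ satisfies $\int_D|Dv|^p\ge\Lambda(r_D)$. After finitely many steps one disc remains, and we enlarge it until it contains $B$. Then
\[
\int_D|Dv|^p\ge\Lambda(r_D)=\int_{B_{r_D}}|x|^{-p}\ge\int_D|x|^{-p}=\int_D|Du|^p .
\]
Subtracting the integral over $D\setminus B$ proves the claim.

\emph{Step 2: Projections.} Take $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. For $a\in B_{1/8}$ put
\[
\Pi_a(w):=\frac{w-\chi(w)a}{|w-\chi(w)a|},\qquad w\ne a .
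\]
We have $|D\Pi_a(w)z|\le C|z|/|w-a|$ for $|w|\le\frac12$, and $|D\Pi_a(w)z|\le|z|/|w|$ for $|w|\ge\frac12$. Since $p<2$, the mean of $|w-a|^{-p}$ over $a$ is bounded uniformly in $w$. Hence there is a smooth positive function $g$, equal to $|w|^{-p}$ near $S^1$ and constant outside a compact set, such that
\[
\frac1{|B_{1/8}|}\int_{B_{1/8}}|D\Pi_a(w)z|^p\,da\le g(w)|z|^p\qquad\text{for all }w,z .
\]
Put $f(w,z)=g(w)\langle z\rangle^p$ with $t_0=1$. This integrand satisfies \eqref{Af}. Since $|u|=1$ and $|Du|\ge1$ in $B$, we have $\mathcal F[u]=\int_B|Du|^p$.

By density it suffices to compare $u$ with smooth maps $w$ which equal $u$ near $\partial B$. By Sard's theorem, $w^{-1}(a)$ is finite for almost every $a\in B_{1/8}$. So Step~1 applies to $\Pi_a\circ w$, extended by $u$. Averaging over $a$ gives $\mathcal F[u]\le\int_Bg(w)|Dw|^p\le\mathcal F[w]$.
\end{proof}

\begin{remark}
Three questions are not settled here. We do not know whether Theorems~\ref{main} and~\ref{smooth} hold for $N=2$, or whether the data in Theorem~\ref{main} can be made smooth in $u$ for every admissible $K$. For unbounded minimizers, \eqref{Hausdorff} and Theorem~\ref{smooth} determine the possible Hausdorff dimensions of the singular set, but we have no description of the sets themselves.
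\end{remark}

\footnotesize
\begin{thebibliography}{FMM04}

\bibitem[BDS23]{BDS23} \textsc{Balci, A., Diening, L., Surnachev, M.}: Scalar minimizers with maximal singular sets and lack of Meyers property. arXiv:2312.15772.

\bibitem[Bec09]{Bec09} \textsc{Beck, L.}: Partial H\"older continuity for solutions of subquadratic elliptic systems in low dimensions. \emph{J. Math. Anal. Appl.} \textbf{354} (2009), 301--318.

\bibitem[Bec11]{Bec11} \textsc{Beck, L.}: Boundary regularity results for variational integrals. \emph{Q. J. Math.} \textbf{62} (2011), 791--824.

\bibitem[Bec13]{Bec13} \textsc{Beck, L.}: Regularity versus singularity for elliptic problems in two dimensions. \emph{Adv. Calc. Var.} \textbf{6} (2013), 415--432; arXiv:0910.5876.

\bibitem[Cam82]{Cam82} \textsc{Campanato, S.}: H\"older continuity and partial H\"older continuity results for $W^{1,q}$-solutions of non-linear elliptic systems with controlled growth. \emph{Rend. Sem. Mat. Fis. Milano} \textbf{52} (1982), 435--472.

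\bibitem[CDM14]{CDM14} \textsc{Conti, S., Dolzmann, G., M\"uller, S.}: Korn's second inequality and geometric rigidity with mixed growth conditions. \emph{Calc. Var. Partial Differ. Equ.} \textbf{50} (2014), 437--454.

\bibitem[FMM04]{FMM04} \textsc{Fonseca, I., Mal\'y, J., Mingione, G.}: Scalar minimizers with fractal singular sets. \emph{Arch. Ration. Mech. Anal.} \textbf{172} (2004), 295--307.

\bibitem[Gal11]{Gal11} \textsc{Galdi, G.P.}: \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. 2nd ed., Springer, New York (2011).

\bibitem[Giu03]{Giu03} \textsc{Giusti, E.}: \emph{Direct Methods in the Calculus of Variations}. World Scientific, Singapore (2003).

\bibitem[GM68]{GM68} \textsc{Giusti, E., Miranda, M.}: Un esempio di soluzioni discontinue per un problema di minimo relativo ad un integrale regolare del calcolo delle variazioni. \emph{Boll. Unione Mat. Ital. (4)} \textbf{1} (1968), 219--226.

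\bibitem[GT26]{GT26} \textsc{Guerra, A., Tione, R.}: A singular minimizer of a smooth strongly polyconvex functional in two dimensions. arXiv:2609.32404.

\bibitem[Hir75]{Hir75} \textsc{Hirsch, M.W.}: A stable analytic foliation with only exceptional minimal sets. In: \emph{Dynamical Systems, Warwick 1974}, Lecture Notes in Math. 468, Springer (1975), 9--10.

\bibitem[HL87]{HL87} \textsc{Hardt, R., Lin, F.}: Mappings minimizing the $L^p$ norm of the gradient. \emph{Comm. Pure Appl. Math.} \textbf{40} (1987), 555--588.

\bibitem[HLW98]{HLW98} \textsc{Hardt, R., Lin, F., Wang, C.}: The $p$-energy minimality of $x/|x|$. \emph{Commun. Anal. Geom.} \textbf{6} (1998), 141--152.

\bibitem[Jer99]{Jer99} \textsc{Jerrard, R.L.}: Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.} \textbf{30} (1999), 721--746.

\bibitem[JMS89]{JMS89} \textsc{John, O., Mal\'y, J., Star\'a, J.}: Nowhere continuous solutions to elliptic systems. \emph{Comment. Math. Univ. Carolin.} \textbf{30} (1989), 33--43.

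\bibitem[KM06]{KM06} \textsc{Kristensen, J., Mingione, G.}: The singular set of minima of integral functionals. \emph{Arch. Ration. Mech. Anal.} \textbf{180} (2006), 331--398.

\bibitem[Pet24]{Pet24} \textsc{Petraszczuk, B.}: Prescribing singularities of weak solutions of a nonlinear elliptic system in the plane. arXiv:2402.09224.

\bibitem[San98]{San98} \textsc{Sandier, E.}: Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.} \textbf{152} (1998), 379--403.

\bibitem[Wil74]{Wil74} \textsc{Williams, R.F.}: Expanding attractors. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{43} (1974), 169--203.

\end{thebibliography}
\end{document}
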